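# The late-time behaviour of the trace of the heat kernel to all orders in the curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The late-time behaviour of the trace of the heat kernel is derived without expanding in the curvature. The operator has an arbitrary metric, non-abelian connection and matrix potential on an asymptotically flat manifold of dimension $d\ge3$, and has no negative or zero modes. The leading coefficient is obtained under the standard fall-off conditions for the existence of the ADM mass. The next coefficient, previously known in flat space, is found in curved space in terms of the monopole and dipole solutions of the zero-energy equation. In three and four dimensions the first correction is larger than the expected power and is calculated explicitly. As an application, the first nonanalytic terms in the small-mass expansion of the four-dimensional effective action are obtained.

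## I. Introduction

The infrared properties of a massless quantum field are encoded in its heat kernel $K(s)=\exp sH$ at large proper time. For the generic operator

$$H=\Box+P-\tfrac16R,\qquad \Box=g^{\mu\nu}\nabla_\mu\nabla_\nu ,\tag{1.1}$$

the one-loop effective action is

$$-W=\frac12\int_0^\infty\frac{ds}{s}\,{\rm Tr}\,K(s).\tag{1.2}$$

The upper limit of this integral probes the background as a whole, and local expansions say nothing about it.

The covariant perturbation theory of Barvinsky and Vilkovisky [1,2] shows that, on an asymptotically flat manifold of dimension $d=2\omega$, each nonzero order in the curvature behaves as $s^{1-\omega}$. Barvinsky, Gusev, Vilkovisky and Zhytnikov calculated the coefficient through third order, in Eq. (4.9) of Ref. [3]. Later work sought the sum of this series in the form

$${\rm Tr}\,K(s)=\frac1{(4\pi s)^\omega}\big\{\text{volume term}+sW_0+W_1+\dots\big\}.\tag{1.3}$$

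Barvinsky and Mukhanov [4] found $W_0$ and $W_1$ for a scalar potential in flat space. In that case $W_0$ is the classical scattering length [5].

The work closest to the present one is that of Barvinsky, Gusev, Mukhanov and Nesterov [6]. They obtained $W_0$ for a scalar operator in curved space, using an ansatz for the heat kernel and assuming the absence of caustics. They identified a surface term in $W_0$ by comparison with the third-order result of Ref. [3]. Their expression for $W_1$ diverges in curved space, and they left its determination open.

On the mathematical side, Sher [7] described the long-time structure of the scalar heat kernel and its renormalized trace on asymptotically conic manifolds. Strohmaier and Waters [8] obtained low-energy expansions for differential forms on manifolds that are exactly Euclidean outside a compact set, and so have zero mass. I know of no earlier formula for $W_1$ in the presence of long-range gravitational and gauge fields.

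This paper gives three results, with proofs.

1. The coefficient $W_0$ is obtained for the full operator (1.1), with any topology of the compact region. The metric need only approach the flat one as $r^{-\tau}$ with $\tau>\omega-1$, and the order of the remainder is sharp.
2. The coefficient $W_1$ is obtained in curved space with gauge fields. The formula covers the fall-off $r^{2-d}$ of Ref. [6] in every dimension $d\ge5$.
3. For $d=3$ and $d=4$, the braces in (1.3) contain a term $s^{1/2}$ or $\ln s$, respectively. Both are calculated, as is the constant accompanying the logarithm.

The method is to use the zero-energy solution as a frame. The leading term then becomes an exact surface integral at infinity, and the distant fields can be treated by a convergent perturbation series. The strong-field region enters through a gluing formula of the Burghelea–Friedlander–Kappeler type, which Carron extended to noncompact manifolds [9]. The ground-state transformation, the gluing formula and the correctors of homogenization theory [10] are known tools.

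Sect. II fixes the setting and introduces the zero-energy solutions. Sects. III and IV calculate the contributions of the asymptotic and compact domains. Sect. V contains the main result and its application to the effective action.

## II. The setting and the zero-energy solutions

Let $\mathcal M$ be a smooth, connected, complete manifold of dimension $d=2\omega\geq3$. Outside a compact set it is diffeomorphic to the exterior of a ball, with coordinates $x^\mu$ and $r=|x|$. The fields belong to a Hermitian bundle of rank $N$, trivialized on this end, where the unitary connection is $\partial_\mu+A_\mu$. Put

$$L=-H=-\Box+V,\qquad V=\tfrac16R-P=V^\dagger,\qquad h_{\mu\nu}=g_{\mu\nu}-\delta_{\mu\nu}.$$

Repeated indices are summed, $h=h_{\mu\mu}$, a dot denotes contraction with the metric, and a hat denotes the Fourier transform. Estimates ${\rm O}(r^{-a})$ may be differentiated, each derivative gaining one power of $r^{-1}$.

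We make two assumptions.

**(a)** For some $\tau>\omega-1$,
$$h_{\mu\nu}={\rm O}(r^{-\tau}),\qquad A_\mu={\rm O}(r^{-\tau-1}),\qquad V={\rm O}(r^{-\tau-2}),$$
and $R$ and ${\rm tr}\,V$ are integrable.

**(b)** $L\geq0$, and $Lu=0$ has no nonzero solution that falls off as a power of $r$.

Since $\tau$ can be lowered, we take $\tau<d-2$, $\tau\ne\omega$ and $3\tau\ne d$.

We use the following result of weighted elliptic theory [11]. For $0<\delta<d-2$, the operator $L$ is Fredholm of index zero between the spaces with fall-off rates $\delta$ and $\delta+2$. By (b), every source ${\rm O}(r^{-\delta-2})$ therefore has a unique solution ${\rm O}(r^{-\delta})$. In particular, a homogeneous solution near infinity that falls off as a power is ${\rm O}(r^{2-d+\epsilon})$ for every $\epsilon>0$.

The object of study is the trace with its volume term removed,

$$\Omega(s)=\lim_{\lambda\to\infty}\int dx\,g^{1/2}\,\theta(x/\lambda)\,\big[(4\pi s)^\omega\,{\rm tr}\,K(s|x,x)-N\big].\tag{2.1}$$

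Here $K$ is the kernel with respect to the Riemannian measure. The smooth function $\theta$ equals 1 for $r\le1$ and 0 for $r\ge2$, and $\theta(x/\lambda)=1$ on the compact part. The existence of the limit is proved below.

The monopole solution is the $N$-column matrix $\Phi$ with

$$L\Phi=0,\qquad \Phi=1+{\rm O}(r^{-\tau}).$$

Define

$$W_0=\frac N6\,\Sigma-E,\tag{2.2}$$

$$\Sigma=\oint_\infty dS^\mu\,(\partial_\nu h_{\mu\nu}-\partial_\mu h),\qquad E=\int dx\,g^{1/2}\,{\rm tr}\,(\nabla\Phi^\dagger\!\cdot\!\nabla\Phi+\Phi^\dagger V\Phi).$$

Both quantities converge by (a), and $\Sigma$ is the ADM mass up to normalization. The equation for $\Phi$ gives

$$E=\tfrac12\oint_\infty dS^\mu\,\partial_\mu{\rm tr}\,\Phi^\dagger\Phi.\tag{2.3}$$

Extend the $x^\mu$ to smooth real functions on $\mathcal M$ in any way. For $\tau>1$ define

$$J^\mu=2\nabla x^\mu\!\cdot\!\nabla\Phi+\Phi\,\Box x^\mu,\qquad \chi^\mu=L^{-1}J^\mu={\rm O}(r^{1-\tau}).$$

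Then $x^\mu\Phi+\chi^\mu$ are the dipole solutions of $Lu=0$. Let $v_\lambda$ be the volume of the Euclidean ball of radius $\lambda$, and put

$$\mathcal W(\lambda)=Nv_\lambda+{\rm Re}\int_{r<\lambda}dx\,g^{1/2}\,{\rm tr}\Big\{\big(\omega-\tfrac12\nabla x^\mu\!\cdot\!\nabla x^\mu\big)\Phi^\dagger\Phi-1+\tfrac12J^{\mu\dagger}\chi^\mu\Big\}.\tag{2.4}$$

The region $r<\lambda$ includes the whole compact part.

At large $r$ the matrix $\Phi$ is invertible and can serve as a frame. The anti-Hermitian current

$$j^\mu=\tfrac12g^{1/2}\big(\Phi^\dagger\nabla^\mu\Phi-(\nabla^\mu\Phi)^\dagger\Phi\big)$$

is conserved on all of $\mathcal M$, so its flux through large spheres vanishes. Its restriction to large $r$ therefore extends to a smooth conserved current on $\mathbb R^d$. With this extension,

$$\sigma^{\mu\nu}=2\int_0^1dt\,t^{d-2}\big(x^\mu j^\nu(tx)-x^\nu j^\mu(tx)\big)$$

satisfies $\partial_\mu\sigma^{\mu\nu}=2j^\nu$. It is ${\rm O}(r^{-\tau})$ because $\tau<d-2$. Writing $\Phi^\dagger\Phi=1+\varphi$, we have at large $r$

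$$g^{1/2}\Phi^\dagger L(\Phi u)=-\partial_\mu\big[\big(g^{1/2}g^{\mu\nu}(1+\varphi)+\sigma^{\mu\nu}\big)\partial_\nu u\big].\tag{2.5}$$

Now fix a large radius $\rho$ and remove the interior fields:

$$y=(\bar h,\bar\varphi,\bar\sigma)=\big(1-\theta(x/\rho)\big)\,(h,\varphi,\sigma),\qquad \bar g=\delta+\bar h .$$

These data define a reference operator on $\mathbb R^d$,

$$\bar L=-w^{-1}\partial_\mu a^{\mu\nu}\partial_\nu,\qquad w=\bar g^{1/2}(1+\bar\varphi),\qquad a^{\mu\nu}=w\,\bar g^{\mu\nu}+\bar\sigma^{\mu\nu}.\tag{2.6}$$

It is self-adjoint and nonnegative in the measure $w\,dx$, and it coincides with $\Phi^{-1}L\Phi$ for $r>2\rho$. Conjugation by $(1+\bar\varphi)^{1/2}$ brings $-\bar L$ to the form (1.1), with (a) and (b) satisfied. Quantities belonging to $\bar L$ carry a bar.

## III. The contribution of the asymptotic domain

Splitting $y$ into dyadic shells gives, for every $n$,

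$$|\hat y(k)|\lesssim|k|^{\tau-d}(1+|k|)^{-n},\qquad \int dk\,|\hat y(k)|={\rm O}(\rho^{-\tau}).\tag{3.1}$$

The second bound supplies the small parameter. Put $b=w-1$ and $c^{\mu\nu}=a^{\mu\nu}-\delta^{\mu\nu}$. For $|\arg\zeta|\le3\pi/4$ we have $(\bar L+\zeta)^{-1}=Gw$, where

$$G=\sum_{n\ge0}G_0(-TG_0)^n,\qquad G_0=(\zeta-\partial^2)^{-1},\qquad T=\zeta b-\partial_\mu c^{\mu\nu}\partial_\nu.\tag{3.2}$$

In momentum space the $n$th term is a chain $\mathcal C_n$ with propagator momenta $p_0,\dots,p_n$ and vertex momenta $k_j=p_{j-1}-p_j$. Let $\langle p\rangle=(p^2+|\zeta|)^{1/2}$. A propagator is bounded by a constant times $\langle p\rangle^{-2}$, and a vertex by a constant times $\langle p\rangle\langle p'\rangle(|\hat b|+|\hat c|)$. These bounds survive a complex shift of $\zeta$ by a small multiple of $\min_i\langle p_i\rangle^2$. Cauchy's inequality then gives, for $l\geq1$,

$$|\partial_\zeta^l\mathcal C_n|\lesssim \frac{c_0^{\,n}}{\langle p_0\rangle\langle p_n\rangle}\sum_{i=0}^n\frac1{\langle p_i\rangle^{2l}}\prod_{j=1}^n\big(|\hat b(k_j)|+|\hat c(k_j)|\big).\tag{3.3}$$

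Here and below $c_0$ denotes constants independent of $n$ and $\rho$. Fix $l>\omega+1$. For large $\rho$, Eqs. (3.1) and (3.3) make the differentiated series absolutely convergent. This remains true after $b$ and $c$ are re-expanded in powers of $y$.

The heat operator is

$$e^{-s\bar L}=(-s)^{-l}\int\frac{d\zeta}{2\pi i}\,e^{s\zeta}\,\partial_\zeta^lG\,w,\tag{3.4}$$

where the contour consists of the rays $\arg\zeta=\pm3\pi/4$ joined by the arc $|\zeta|=1/s$. By scaling, its diagonal has the form

$$(4\pi s)^\omega\bar g^{1/2}\,{\rm tr}\,\bar K(s|x,x)=N+\sum_{n\ge1}\int\prod_j\frac{dk_j}{(2\pi)^d}\,e^{iqx}\,\mathcal F_n(\sqrt s\,k)\big[\hat y(k_1),\dots,\hat y(k_n)\big],$$

with $q=\sum k_j$. The multilinear form factors $\mathcal F_n$ are bounded by $c_0^n$. They are even under $k\to-k$. They are also analytic, with the same bound, for small complex $\sum_j|k_j|$. Hence

$$|\mathcal F_n(\sqrt s\,k)-\mathcal F_n(0)|\le c_0^{\,n}\min(1,sk_{\max}^2),\qquad k_{\max}=\max_j|k_j|.\tag{3.5}$$

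The terms $\mathcal F_n(0)$ describe the operator with coefficients frozen at $x$, which is $-\bar g^{\mu\nu}\partial_\mu\partial_\nu$. Together with $N$ they sum to $N\bar g^{1/2}$, precisely the subtraction in (2.1). If the Fourier transform of the subtracted density is bounded and continuous at $q=0$, then the limit (2.1) exists and equals its value there. We check this order by order.

### First order

Let

$$f(\xi)=\int_0^1d\alpha\,e^{-\alpha(1-\alpha)\xi},\qquad f'=-\frac f4-\frac{f-1}{2\xi}.\tag{3.6}$$

Duhamel's formula and one Gaussian integration give the first-order density

$$\int_0^1d\alpha\,e^{-\alpha(1-\alpha)sq^2}\,{\rm tr}\Big[\tfrac12(d\,\hat b-\hat c^{\mu\mu})+s\alpha^2q^2\hat b+s\alpha(1-\alpha)q_\mu q_\nu\hat c^{\mu\nu}\Big].$$

To this order $b=\bar\varphi+\bar h/2$ and $c^{\mu\nu}=b\,\delta^{\mu\nu}-\bar h_{\mu\nu}+\bar\sigma^{\mu\nu}$. After subtracting the volume term and using (3.6), we obtain

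$$-\tfrac s2\,f(sq^2)\,\widehat{\partial^2{\rm tr}\,\bar\varphi}\;-\;Ns\,f'(sq^2)\,\hat R_1,\qquad R_1=\partial_\mu\partial_\nu\bar h_{\mu\nu}-\partial^2\bar h.\tag{3.7}$$

At large $r$, the functions $R_1$ and $\partial^2{\rm tr}\,\bar\varphi$ differ from $R$ and $2\,{\rm tr}\,V$ by ${\rm O}(r^{-2\tau-2})$. They are therefore integrable, with integrals $\Sigma$ and $2E$ by (2.3). Since $f(0)=1$ and $f'(0)=-1/6$, expression (3.7) is continuous at $q=0$ and equals $sW_0$ there, for every $s$.

### Higher orders

For $n\ge2$, use a continuous partition of unity to restrict to a region where one momentum, say $k_1$, is at least $k_{\max}/2$ in length. Eliminate $k_1$ by $\sum k_j=q$, and let $k_2$ be the largest remaining momentum. The function $\min(1,st^2)\,t^{\tau-d}$ decreases with $t$. By (3.1) and (3.5), the integrand is thus bounded by a constant times

$$c_0^{\,n}\min(1,sk_2^2)\,|k_2|^{\tau-d}\prod_{j\ge2}|\hat y(k_j)|.$$

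This majorant does not depend on $q$, and it is integrable because $2\tau+2>d$. Continuity in $q$ follows, and

$$\bar\Omega(s)=sW_0+Z(s)+\sum_{n\ge3}Z_n(s),\tag{3.8}$$

where $Z$ is of second order in $y$ and $Z_n$ is of $n$th order. For $n\geq3$ we also use $\int_{|k_3|\le|k_2|}dk_3|\hat y(k_3)|\lesssim|k_2|^\tau$. This gives

$$|Z|\lesssim\int dk\,\min(1,sk^2)|k|^{\tau-d}|\hat y|,\qquad \sum_{n\ge3}|Z_n|\lesssim\int dk\,\min(1,sk^2)|k|^{2\tau-d}|\hat y|.\tag{3.9}$$

Thus $Z={\rm O}(s^{\omega-\tau})$ for $\tau<\omega$, and $\sum Z_n={\rm O}(s^{\omega-3\tau/2})$ for $3\tau<d$. When the opposite inequality holds, the corresponding majorant can be taken independent of $s$, and we may let $s\to\infty$ under the integral.

### The limiting form factors

Fix generic $k_j$ with $q=0$. After cyclic symmetrization, the terms of ${\rm tr}(Gw)$ with $n$ vertices add up to $(-1)^{n-1}n^{-1}\partial_\zeta\,{\rm tr}(TG_0)^n$.

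As $\zeta\to0$, the loop integral is singular only where one of the $n$ propagators has a small momentum $p$. The $n$ such regions cancel the factor $1/n$. In each region the other propagators are analytic in $p$ and $\zeta$, and a vertex joining the soft line to another line is ${\rm O}(|p|+|\zeta|)$. Order by order, the expression under $\partial_\zeta$ is therefore

$$\frac{{\rm tr}\big[\zeta b+p_\mu p_\nu\mathcal T^{\mu\nu}+{\rm O}(\langle p\rangle^3)\big]}{p^2+\zeta},\qquad \mathcal T=c-c\Pi c+c\Pi c\Pi c-\dots\tag{3.10}$$

Here $\Pi_{\mu\nu}=\partial_\mu\partial_\nu/\partial^2$, and $b$ and $\mathcal T$ are taken at zero total momentum. In (3.4), the remainder and the region with no small momentum are suppressed by a relative factor ${\rm O}(|\zeta|^{1/2})$. The main term gives

$$-s\,{\rm tr}\Big(b\,\partial_s+\frac{\mathcal T^{\mu\mu}}{2s}\Big)(4\pi s)^{-\omega}.$$

So the limiting form factors are those of $\int dx\,{\rm tr}(\omega b-\frac12\mathcal T^{\mu\mu})$.

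Suppose now that $3\tau>d$, which implies $d\ge4$ and $\tau>1$. The corrector of $\bar L$ obeys $-\partial a\partial\bar\chi^\mu=\bar J^\mu\equiv\partial_\nu c^{\nu\mu}$, or equivalently

$$\partial\bar\chi=-\Pi c\,(1+\partial\bar\chi).\tag{3.11}$$

This equation is a contraction in the $L^1$ norm of the Fourier transform. Its iteration gives $c-\mathcal T=-c\,\partial\bar\chi$. Moreover, $\omega b-\frac12c^{\mu\mu}=(\omega-\frac12\bar g^{\mu\mu})w$. After an integration by parts, the limiting form factors minus $\mathcal F_n(0)$ are therefore those of $\bar{\mathcal W}$, the functional (2.4) for $\bar L$.

The integrand of $\bar{\mathcal W}$, with $Nv_\lambda$ included, begins at second order with

$$U_2={\rm Re\,tr}\Big\{\tfrac18\bar h^2-\tfrac14\bar h_{\mu\nu}\bar h_{\mu\nu}+\tfrac12\bar h\bar\varphi+\tfrac12J_1^{\mu\dagger}\chi_1^\mu\Big\},\tag{3.12}$$

$$J_1^\mu=\partial_\mu(\bar\varphi+\tfrac12\bar h)-\partial_\nu\bar h_{\nu\mu}+2\bar j^\mu,\qquad \bar j^\mu=\tfrac12\partial_\nu\bar\sigma^{\nu\mu},\qquad\chi_1^\mu=-\partial^{-2}J_1^\mu .$$

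Elliptic theory gives $\bar\chi-\chi_1={\rm O}(r^{1-2\tau})+{\rm O}(r^{2-d+\epsilon})$. Hence the terms beyond $U_2$ are absolutely integrable, and they produce no surface term in the integration by parts. By the same majorant as before, their integral is the sum of their form factors at $q=0$. We conclude that, for $3\tau>d$,

$$\lim_{s\to\infty}\sum_{n\ge3}Z_n(s)=\lim_{\lambda\to\infty}\Big[\bar{\mathcal W}(\lambda)-\int_{r<\lambda}dx\,U_2\Big].\tag{3.13}$$

For $\tau>\omega$ the same argument gives $Z(s)\to\int dx\,U_2$.

### The quadratic term

The form factor of $Z$ is universal, so it can be read off from the second-order result of Ref. [2]. For weak, rapidly decreasing fields that result is

$$\Omega=\int dx\,g^{1/2}{\rm tr}\big\{sP+s^2\big(R_{\mu\nu}f_1R^{\mu\nu}+Rf_2R+Pf_3R+Pf_4P+\mathcal R_{\mu\nu}f_5\mathcal R^{\mu\nu}\big)\big\}$$

up to cubic terms. Here $\mathcal R_{\mu\nu}$ is the bundle curvature and, with $\xi=-s\Box$,

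$$f_1=\frac{f-1+\xi/6}{\xi^2},\quad f_2=\frac18\Big(\frac f{36}+\frac{f-1}{3\xi}-f_1\Big),\quad f_3=\frac f{12}+\frac{f-1}{2\xi},\quad f_4=\frac f2,\quad f_5=\frac{1-f}{2\xi}.$$

Apply this to $\bar L$ with compactly supported $y$. Its linearized connection is $\bar j_\mu$ and its linearized potential is $V=\frac12\partial^2\bar\varphi$. The term $sP$ is exactly linear in $s$, whereas $Z$ is bounded by (3.9). At second order this term must therefore cancel the $1/\xi$ asymptotes of the $f_i$. Since $f=2/\xi+4/\xi^2+\dots$ at large $\xi$, what remains is

$$Z(s)=s^2\!\int\!\frac{dk}{(2\pi)^d}\,{\rm tr}\Big\{\frac{f-1}{\xi^2}\Big(|\hat R_{\mu\nu}|^2-\frac{|\hat R|^2}8\Big)+\frac12\Big(f-\frac2\xi\Big)|\hat Q|^2+\frac f{2\xi}\Big({\rm Re}\,\hat R^*\hat Q+|\hat{\mathcal R}_{\mu\nu}|^2\Big)\Big\}.\tag{3.14}$$

In this formula $\xi=sk^2$ and $|X|^2=X^\dagger X$. The curvatures are the linearized ones of $\bar h_{\mu\nu}$ and $\bar j_\mu$, and $Q=\frac14R-\frac12\partial^2\bar\varphi$.

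## IV. The contribution of the compact domain

Let $S$ be the sphere $r=3\rho$. It bounds three domains: the interior of $\mathcal M$ ("in"), the ball carrying $\bar L$ ("B"), and the common exterior ("e"). For $r>2\rho$ we work in the frame $\Phi$.

For each domain, let $\mathcal P_i(\zeta)$ solve the Dirichlet problem for the operator with $\zeta$ added. Let $\Lambda_i(\zeta)$ be the outward conormal derivative of the solution, defined with $a^{\mu\nu}$. Green's identity gives $\Lambda_i'(\zeta)=\mathcal P_i(\zeta^*)^\dagger\mathcal P_i(\zeta)$. Put

$$D=\Lambda_{\rm in}-\Lambda_{\rm B},\qquad \mathcal G=(\Lambda_{\rm B}+\Lambda_{\rm e})^{-1}:\;H^{-1/2}(S)\to H^{1/2}(S).$$

The operator $\mathcal G$ is the Green function $G$ restricted to $S$.

The two interior Dirichlet spectra are strictly positive. Indeed, since $L\ge0$, a Dirichlet zero mode extended by zero would be a solution excluded by (b). Thus $D$ is holomorphic near $\zeta=0$. It is also smoothing, because the two interior solutions satisfy the same equation near $S$ and agree on $S$. At $\zeta=0$ the constants solve both interior problems, so

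$$D(0)\,1=0,\qquad D(0)^\dagger=D(0),\qquad \langle1,D'(0)\,1\rangle=\int_{\rm in}dx\,g^{1/2}\Phi^\dagger\Phi-\int_{\rm B}dx\,w .\tag{4.1}$$

The resolvent of $L$ is the sum of the Dirichlet resolvents and of

$$\mathcal P(\zeta)\,(\Lambda_{\rm in}+\Lambda_{\rm e})^{-1}\,\mathcal P(\zeta^*)^\dagger,\qquad \mathcal P=\mathcal P_{\rm in}\oplus\mathcal P_{\rm e}.$$

The same holds for $\bar L$, with "in" replaced by "B". Compare the two displayed terms on the space in which the region $r>2\rho$ is shared and the two cores are kept separate. Their difference is of trace class, since $D$ and $\mathcal P_{\rm in}-\mathcal P_{\rm B}$ are smoothing. Elliptic estimates bound its trace norm by a polynomial in $|\zeta|$ at large $\zeta$. By cyclicity, its trace is $\partial_\zeta\ln\det(1+D\mathcal G)$.

The exterior Dirichlet terms cancel, and the interior ones decay exponentially in $s$. Up to exponentially small terms, therefore,

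$${\rm Tr}\,(K-\bar K)=\int\frac{d\zeta}{2\pi i}\,e^{s\zeta}\,\partial_\zeta\ln\det(1+D\mathcal G).\tag{4.2}$$

This is the gluing formula of Ref. [9] in the form we need.

To extract its late-time behaviour, write ${\rm sing}_\kappa u=u_*$ for a function holomorphic in the sector if, as $\zeta\to0$,

$$\partial_\zeta^lu=(-1)^l\,\Gamma(l-\kappa)\,u_*\,\zeta^{\kappa-l}+{\rm o}(|\zeta|^{\kappa-l}),\qquad 0<\kappa\le\omega .$$

Then $u(0)$ exists, and the contour (3.4) shows that this singularity contributes $u_*s^{-\kappa-1}+{\rm o}(s^{-\kappa-1})$ to the Laplace original. For any holomorphic map $\Psi$,

$${\rm sing}_{\kappa+1}(\zeta u)=-(\kappa+1)\,{\rm sing}_\kappa u,\qquad {\rm sing}_\kappa\Psi(u)=\Psi'(u(0))\,{\rm sing}_\kappa u.\tag{4.3}$$

The first rule is Leibniz's formula. The second holds because terms with derivatives distributed over two or more factors are ${\rm o}(|\zeta|^{\kappa-l})$.

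Decompose functions on $S$ into constants (index 0) and functions of zero mean (index 1). A source $\psi$ of unit norm in $H^{-1/2}(S)$ obeys $|\hat\psi(p)|\lesssim1+|p|$, and $|\hat\psi(p)|\lesssim|p|$ if it has zero mean. Inserting these bounds in (3.3) gives, in operator norm,

$$\partial_\zeta^l\mathcal G_{00}={\rm O}(|\zeta|^{\omega-1-l}),\qquad \partial_\zeta^l\mathcal G_{01},\ \partial_\zeta^l\mathcal G_{10}={\rm O}(|\zeta|^{\omega-\frac12-l}),\qquad \partial_\zeta^l\mathcal G_{11}={\rm O}(|\zeta|^{\omega-l}).$$

The leading terms follow as in (3.10), with dominated convergence in the $k_j$. The convergence is uniform in $\psi$, since the $\hat\psi$ have locally uniform bounds on all derivatives.

For general sources, the strongest singularity requires both end propagators to be soft. For generic $k_j$ this happens only at $n=0$. For sources of zero mean, any one line can be soft. By (3.11), the parts of the chain on its two sides then sum, at first order in $p$, to $p_\mu\langle\psi,X^\mu\rangle$ and $p_\nu\langle X^\nu,\psi'\rangle$, where $X^\mu=x^\mu+\bar\chi^\mu$. Only the gradient of $\bar\chi$ enters here, so (3.11) defines this expression for every allowed $\tau$. Thus

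$${\rm sing}_{\omega-1}\,\mathcal G=\frac{1\otimes1}{(4\pi)^\omega},\qquad {\rm sing}_\omega\,\mathcal G_{11}=\frac{X^\mu\otimes X^\mu}{2(4\pi)^\omega}.\tag{4.4}$$

The operator $1+D\mathcal G$ is invertible at $\zeta=0$. To see this, suppose $(1+D\mathcal G)\psi=0$. Take the finite-energy solution $G(0)\psi$, which decays by the Sobolev inequality and interior estimates. Replace it inside $S$ by $\mathcal P_{\rm in}\mathcal G\psi$. The jump of the conormal derivative is then $\psi+D\mathcal G\psi=0$, so we have a decaying solution of $Lu=0$. By (b) it vanishes. Hence $\mathcal G\psi=0$ and $\psi=0$.

By (4.1), the blocks of $D$ are $\zeta d_{00}$, $\zeta d_{01}$, $\zeta d_{10}$ and $d_{11}$, with all $d_{ij}$ holomorphic. Therefore

$$1+D\mathcal G=\begin{pmatrix}1+\zeta(d_{00}\mathcal G_{00}+d_{01}\mathcal G_{10})&\zeta(d_{00}\mathcal G_{01}+d_{01}\mathcal G_{11})\\ \zeta d_{10}\mathcal G_{00}+d_{11}\mathcal G_{10}&1+d_{11}\mathcal G_{11}+\zeta d_{10}\mathcal G_{01}\end{pmatrix}.$$

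Factor the determinant into that of the upper left block and that of its Schur complement. The complement is $1+d_{11}\mathcal G_{11}$ plus $\zeta$ times a function with vanishing ${\rm sing}_{\omega-1}$. Eqs. (4.2)–(4.4) then give

$$\lim_{s\to\infty}(4\pi s)^\omega\,{\rm Tr}\,(K-\bar K)={\rm tr}\Big\{\omega\langle1,D'(0)1\rangle-\tfrac12\langle X^\mu,D(0)Y^\mu\rangle\Big\},\tag{4.5}$$

where $Y^\mu=(1+\mathcal GD)^{-1}X^\mu$ at $\zeta=0$. In particular, the limit (2.1) exists for $L$, and $\Omega-\bar\Omega$ tends to a constant for every allowed $\tau$.

For $\tau>1$ this constant can be written as a spacetime integral. Extend $Y^\mu$ by $X^\mu-G(0)DY^\mu$ outside $S$ and by $\mathcal P_{\rm in}Y^\mu$ inside. The extension has no jump on $S$. By uniqueness it is the dipole solution $x^\mu\Phi+\chi^\mu$, written in the frame $\Phi$, and $Y-X={\rm O}(r^{2-d+\epsilon})$.

Let $\{u,v\}$ be the conormal Wronskian on $S$. Green's identity in the three domains gives

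$$\int_{\rm e}\bar J^{\mu\dagger}(Y^\mu-X^\mu)=-\{\bar\chi^\mu,Y^\mu-X^\mu\},$$

$$\int_{\rm in}g^{1/2}J^{\mu\dagger}\chi^\mu=-\{x^\mu,Y^\mu\}+\int_{\rm in}g^{1/2}\,\nabla x^\mu\!\cdot\!\nabla x^\mu\,\Phi^\dagger\Phi+\beta,$$

$$\int_{\rm B}\bar J^{\mu\dagger}\bar\chi^\mu=-\{x^\mu,X^\mu\}+\int_{\rm B}w\,\bar g^{\mu\mu}+\beta.$$

There is no term at infinity because $\tau>1$. The boundary term $\beta$ depends only on the fields at $S$, so it is the same in both lines.

Add the first two identities and subtract the third. Since $\{X^\mu,X^\mu\}=0$, the Wronskians combine into $-\{X^\mu,Y^\mu\}=-\langle X^\mu,D(0)Y^\mu\rangle$. Insert this and (4.1) in (4.5), and include the two volume subtractions. The result is

$$\lim_{s\to\infty}\big[\Omega(s)-\bar\Omega(s)\big]=\lim_{\lambda\to\infty}\big[\mathcal W(\lambda)-\bar{\mathcal W}(\lambda)\big].\tag{4.6}$$

## V. The late-time behaviour of the trace of the heat kernel

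Eqs. (3.8), (3.9), (3.13), (4.5) and (4.6) establish the main result. *Under assumptions (a) and (b), as $s\to\infty$,*

$$\boxed{\ \Omega(s)=sW_0+Z(s)+\begin{cases}{\rm O}(s^{\omega-3\tau/2}),&3\tau<d,\\[6pt] \displaystyle\lim_{\lambda\to\infty}\Big[\mathcal W(\lambda)-\int_{r<\lambda}dx\,U_2\Big]+{\rm o}(1),&3\tau>d,\end{cases}\ }\tag{5.1}$$

*with $W_0$, $\mathcal W$, $U_2$ and $Z$ given by (2.2), (2.4), (3.12) and (3.14).* The fields need not be weak, and no assumption is made about geodesics.

### The leading term

For $\omega-1<\tau<\omega$, Eq. (5.1) gives

$$\Omega(s)=s\Big(\frac N6\Sigma-E\Big)+{\rm O}(s^{\omega-\tau}).\tag{5.2}$$

This is the closed form of the coefficient that Ref. [3] gives to third order. For a scalar operator it proves the formula of Ref. [6], surface term included.

The exponent in the remainder cannot be lowered. Take flat space, $V=0$, and an abelian field equal to $B_{\mu\nu}x^\nu r^{-\tau-2}$ at large $r$, with $B\neq0$ antisymmetric. Then $\varphi$ falls off faster than $r^{-\tau}$. The last term of (3.14) dominates and is a positive multiple of $s^{\omega-\tau}$.

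For the scalar Laplacian, $\Phi=1$ and $W_0=\Sigma/6$. For the squared Dirac operator on a spin manifold with $R\ge0$, Witten's identity [12] states that $E=N\Sigma/4$, so $W_0=-N\Sigma/12$. In both cases the late-time trace measures the ADM mass.

### The subleading term for $d\ge5$

For $\tau>\omega$ we have $Z\to\int dx\,U_2$. Hence

$$\Omega(s)=sW_0+W_1+{\rm o}(1),\qquad W_1=\lim_{\lambda\to\infty}\mathcal W(\lambda).\tag{5.3}$$

This determines the coefficient left open in Ref. [6]. In flat space $J^\mu=2\nabla^\mu\Phi$, and (5.3) reduces to

$$W_1=-2\int dx\,{\rm tr}\,\nabla_\mu\Phi^\dagger\frac1H\nabla_\mu\Phi,$$

which for a scalar is the result of Ref. [4]. For the scalar Laplacian, with the $x^\mu$ chosen harmonic on all of $\mathcal M$, it becomes

$$W_1=\lim_{\lambda\to\infty}\Big[v_\lambda+\int_{r<\lambda}dx\,g^{1/2}\big(\omega-1-\tfrac12\nabla x^\mu\!\cdot\!\nabla x^\mu\big)\Big].$$

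### Three and four dimensions

Here $Z(s)$ is in general unbounded. We evaluate it for the fields of a localized mass and a localized current:

$$h_{\mu\nu}=\frac{m\,\delta_{\mu\nu}}{r^{d-2}}+{\rm O}(r^{2-d-\epsilon}),\qquad A_\mu=\frac{B_{\mu\nu}x^\nu}{r^d}+{\rm O}(r^{1-d-\epsilon}),\qquad V={\rm O}(r^{-d-\epsilon}),\tag{5.4}$$

with $B_{\mu\nu}=-B_{\nu\mu}$. Any $\tau<d-2$ is then allowed. Since $\partial^2\Phi={\rm O}(r^{-d-\epsilon})$ for small $\epsilon$,

$$\Phi=1-C\,r^{2-d}+{\rm O}(r^{2-d-\epsilon}).$$

The matrix $C$ is Hermitian because $j^\mu$ has zero flux, and $j_\mu$ has the same leading term as $A_\mu$. Write $|B|^2=B_{\mu\nu}^\dagger B_{\mu\nu}$.

For $d=3$, the limits at $k\to0$ are $\hat R=8\pi m$, $|\hat R_{\mu\nu}|^2=\frac38\hat R^2$ and $\hat Q=2\pi(m-2C)$. The angular average of $|\hat{\mathcal R}_{\mu\nu}|^2$ tends to $\frac{32}3\pi^2|B|^2$. The three integrals in (3.14) are the values of

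$$\int_0^\infty d\xi\,\xi^{z-1}f(\xi)=\frac{\Gamma(z)\Gamma(1-z)^2}{\Gamma(2-2z)}$$

continued to $z=-\frac12,\frac32,\frac12$, namely $-\pi^{3/2}/4$, $0$ and $\pi^{3/2}$. Therefore

$$\Omega(s)=4\pi s\,{\rm tr}\Big(\frac m3-C\Big)+\pi^{3/2}s^{1/2}\,{\rm tr}\Big(m^2-4mC+\frac43|B|^2\Big)+{\rm o}(s^{1/2}).\tag{5.5}$$

For $d=4$, terms with faster fall-off change $Z(s)$ and $\int_{r<\lambda}U_2$ by the same convergent integral as $s,\lambda\to\infty$. In their difference we may therefore take

$$\bar h_{\mu\nu}=m\,u\,\delta_{\mu\nu},\qquad \bar\varphi=-2Cu,\qquad \bar j_\mu=-\tfrac12B_{\mu\nu}\partial_\nu u,$$

$$u=\frac{1-e^{-r^2/4}}{r^2},\qquad \hat u=\frac{4\pi^2e^{-k^2}}{k^2}.$$

Then $\hat R=12\pi^2m\,e^{-k^2}$, $|\hat R_{\mu\nu}|^2=\hat R^2/3$ and $\hat Q=\pi^2(3m-4C)e^{-k^2}$. The angular average of $|\hat{\mathcal R}_{\mu\nu}|^2$ is $2\pi^4|B|^2e^{-2k^2}$. From (3.6),

$$\int_0^\infty d\xi\,e^{-2\xi/s}\Big\{\frac{f-1}\xi,\ f,\ \xi f-2\Big\}=\Big\{2-\ln\frac s2,\ \ 2\ln\frac s2,\ \ 4\ln\frac s2-8\Big\}+{\rm o}(1).$$

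Hence

$$Z(s)=W_{\ln}\ln\frac s2+\pi^2\,{\rm tr}\Big(\frac32m^2+6mC-4C^2\Big)+{\rm o}(1),$$

$$W_{\ln}=\pi^2\,{\rm tr}\Big(\frac32m^2-6mC+2C^2+\frac18|B|^2\Big).\tag{5.6}$$

In (3.12), the local terms equal ${\rm tr}(m^2-4mC)\,u^2$. Also $J_1^\mu=-M_{\mu\nu}\partial_\nu u$ with $M_{\mu\nu}=B_{\mu\nu}-(m-2C)\delta_{\mu\nu}$. The vector $v_\nu=-\partial^{-2}\partial_\nu u$ satisfies $\partial_\nu v_\nu=-u$ and behaves as $-x_\nu/2r^2$ at infinity. With $\gamma$ the Euler constant, and up to ${\rm o}(1)$,

$$\int_{r<\lambda}\partial_\nu u\,v_\nu=\int_{r<\lambda}u^2-\pi^2,\qquad\int_{r<\lambda}u^2=\pi^2\Big(\ln\frac{\lambda^2}8+\gamma\Big).$$

Averaging over angles gives

$$\int_{r<\lambda}dx\,U_2=W_{\ln}\Big(\ln\frac{\lambda^2}8+\gamma\Big)-\frac{\pi^2}8\,{\rm tr}\,|M|^2+{\rm o}(1).$$

Substitution in (5.1) yields the four-dimensional result

$$\Omega(s)=sW_0+W_{\ln}\ln(4e^{-\gamma}s)+W_1+{\rm o}(1),\qquad W_0=2\pi^2\,{\rm tr}(m-2C),\tag{5.7}$$

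$$W_1=\lim_{\lambda\to\infty}\big[\mathcal W(\lambda)-W_{\ln}\ln\lambda^2\big]+\pi^2\,{\rm tr}\Big(2m^2+4mC-2C^2+\frac18|B|^2\Big).\tag{5.8}$$

Thus the remainder ${\rm O}(s^{-\omega})$ in ${\rm Tr}\,K$ quoted in Refs. [3,6] is valid for $\tau>\omega$, but in general it fails in three and four dimensions.

### The effective action in four dimensions

Give the field a small squared mass $\zeta$, which inserts $e^{-\zeta s}$ in (1.2), and omit the volume term. The region $s<1$ contributes terms analytic in $\zeta$. For the rest, differentiate twice in $\zeta$, substitute (5.7), and integrate back. With $t=\ln(\sqrt\zeta/2)+\gamma$, one obtains

$$2W=w_0+w_1\zeta-\frac1{16\pi^2}\Big[2W_0\,\zeta t+W_{\ln}\,\zeta^2t^2-\big(W_1+\tfrac32W_{\ln}\big)\zeta^2t\Big]+{\rm o}(\zeta^2\ln\zeta),\tag{5.9}$$

where $w_0$ and $w_1$ are constants. The first three nonanalytic terms are thus fixed by zero-energy solutions on any background satisfying (b) and (5.4).

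An independent check is the isospin-$\frac12$ scalar in the field of an $SU(2)$ instanton of unit size. In quaternion notation, with $x=x^\mu e_\mu$, the field is $A={\rm Im}(x\,dx^\dagger)/(1+r^2)$. Direct differentiation verifies that

$$\Phi=\frac x{(1+r^2)^{1/2}},\qquad J^\mu=\frac{2e_\mu}{(1+r^2)^{3/2}},\qquad \chi^\mu=\frac{e_\mu}{2(1+r^2)^{1/2}}.$$

In the frame $x/r$ at infinity we have $m=0$, $C=\frac12$ and $|B|^2=12$. Eq. (2.4) gives $\mathcal W(\lambda)=4\pi^2(\ln\lambda^2-1)+{\rm o}(1)$. Therefore

$$W_0=-4\pi^2,\qquad W_{\ln}=4\pi^2,\qquad W_1=-2\pi^2,$$

and the nonanalytic part of (5.9) is

$$\tfrac12\zeta t-\tfrac14\zeta^2t^2+\tfrac14\zeta^2t.$$

All three logarithmic coefficients agree with those obtained by Hur, Lee and Min [13] by summing partial waves. The last of them tests the constant in (5.8).

The present derivation does not cover two dimensions or operators with zero modes. It also leaves undetermined the terms beyond $s^{1/2}$ in (5.5).

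## References

[1] A. O. Barvinsky and G. A. Vilkovisky, Nucl. Phys. **B282**, 163 (1987).

[2] A. O. Barvinsky and G. A. Vilkovisky, Nucl. Phys. **B333**, 471 (1990). For an independent derivation of the form factors, see A. Codello and O. Zanusso, arXiv:1203.2034.

[3] A. O. Barvinsky, Yu. V. Gusev, G. A. Vilkovisky and V. V. Zhytnikov, *Asymptotic behaviours of the heat kernel in covariant perturbation theory*, arXiv:gr-qc/9404063.

[4] A. O. Barvinsky and V. F. Mukhanov, *New nonlocal effective action*, arXiv:hep-th/0203132.

[5] M. Kac and J. M. Luttinger, Ann. Inst. Fourier **25**, 317 (1975).

[6] A. O. Barvinsky, Yu. V. Gusev, V. F. Mukhanov and D. V. Nesterov, *Nonperturbative late time asymptotics for heat kernel in gravity theory*, arXiv:hep-th/0306052. See also the review by A. O. Barvinsky and D. V. Nesterov, arXiv:hep-th/0402043.

[7] D. A. Sher, *The heat kernel on an asymptotically conic manifold*, arXiv:1208.1808.

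[8] A. Strohmaier and A. Waters, *Geometric and obstacle scattering at low energy*, arXiv:1907.01444.

[9] D. Burghelea, L. Friedlander and T. Kappeler, J. Funct. Anal. **107**, 34 (1992); G. Carron, Amer. J. Math. **124**, 307 (2002).

[10] A. Bensoussan, J.-L. Lions and G. Papanicolaou, *Asymptotic Analysis for Periodic Structures* (North-Holland, Amsterdam, 1978).

[11] R. B. Lockhart and R. C. McOwen, Ann. Scuola Norm. Sup. Pisa **12**, 409 (1985); R. Bartnik, Commun. Pure Appl. Math. **39**, 661 (1986).

[12] E. Witten, Commun. Math. Phys. **80**, 381 (1981); J. M. Lee and T. H. Parker, Bull. Amer. Math. Soc. **17**, 37 (1987).

[13] J. Hur, C. Lee and H. Min, *Analytic form of the QCD instanton determinant for small quark mass*, arXiv:0909.5515.
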